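\documentclass[12pt]{article}
\usepackage[a4paper,text={6.5in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^{N-1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of the uniform rectifiability\\ of brittle fractures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Labourie proved that the cracks of Griffith topological quasiminimizers are uniformly
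rectifiable, with big pieces of Lipschitz graphs, in every dimension. That proof rests on
Orponen's theorem on sets with plenty of big projections. We give a short direct proof, which
starts from Ahlfors-regularity and uses no projection theorem. At most locations and scales,
the body splits into almost rigid fragments and few lines cross the crack twice. A convexity
argument then shows that there are two fragments, separated by a hyperplane.
\end{abstract}

\section{Introduction}

In Griffith's theory of brittle fracture, the state of a linearly elastic body
$\Omega \subset \R^N$ is described by a crack $K \subset \Omega$ and a displacement
$u \colon \Omega \setminus K \to \R^N$. Equilibria minimize the energy
\begin{equation*}
    \int_{\Omega \setminus K} \A e(u) : e(u) \dd x + \HH(K),
\end{equation*}
where $\A$ is the elasticity tensor and $e(u) = (\nabla u + \nabla u^T)/2$. Nothing is
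prescribed about the shape of $K$, and one would like to know how much of a surface it is, with
estimates that do not depend on the location or the scale. The following notion gives a precise
meaning to this question.

\begin{definition*}
A closed set $E \subset \R^N$ is \emph{Ahlfors-regular with big pieces of Lipschitz graphs}
(BPLG), with constant $C$, if for each $y \in E$ and $0 < \rho < \mathrm{diam}(E)$ one can find
the graph $\Gamma$ of a $C$-Lipschitz function over some hyperplane such that
\begin{equation}\label{eq_bplg}
    C^{-1} \rho^{N-1} \leq \HH(E \cap \Gamma \cap B(y,\rho))
    \leq \HH(E \cap B(y,\rho)) \leq C \rho^{N-1}.
\end{equation}
\end{definition*}

If Lipschitz graphs are replaced by biLipschitz images of subsets of $\R^{N-1}$, this becomes one
of the equivalent definitions of \emph{uniform rectifiability}
\cite[Part I, Theorem 1.57]{DSbook}. A set as above is thus uniformly rectifiable, with a
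constant controlled by $N$ and $C$. The purpose of this note is to give a simple proof of the
main theorem of \cite{Lab}. The terminology, and the quasiminimality constant $M$, are explained
in Section \ref{section_definitions}.

\begin{theorem}[Labourie]\label{thm_main}
There are $\varepsilon_0 > 0$ and $C \geq 1$, depending only on $N$, $M$, $\A$, with the
following property. Let $(u,K)$ be a Griffith topological $M$-quasiminimizer with gauge $h$ in
$\Omega$. If $x \in K$, $B(x,2r) \subset \Omega$ and $h(2r) \leq \varepsilon_0$, then
$K \cap B(x,r)$ is a subset of a closed set $E$ which is uniformly rectifiable and has BPLG,
with constant $C$.
\end{theorem}

For the Mumford-Shah functional, uniform rectifiability is due to David and Semmes
\cite{DS96,David}. They use the coarea formula to complete $K$, by a small level set of $u$, into
a set which separates. No such formula is available for $e(u)$. In the plane, Friedrich, Labourie
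and Stinson \cite{FLSplane} replaced it by the piecewise Korn inequality of \cite{Friedrich}.

The proof of \cite{Lab}, valid in all dimensions, has four stages. A competitor built along rays
gives a lower bound for the average projection of $K$. This bound passes to Hausdorff limits,
which are then rectifiable by the Besicovitch-Federer theorem, so that each ball contains a
comparable ball where $K$ is flat. In that ball, two lemmas of Labourie and Lemenant \cite{LL} on
the jump of $u$ give big projections in an open set of directions. Finally, a deep theorem of
Orponen \cite{Orponen} turns these projections into Lipschitz graphs. The uniform concentration
property, which we do not discuss, is obtained along the way.

We use none of these results. The only fact about quasiminimizers that we quote is their
Ahlfors-regularity \cite{FLS}, which is also the starting point of \cite{Lab}. The idea is to add
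to $\abs{e(u)}^2$ a geometric density $g$, which is large at points that see the crack in two
opposite directions. Counting the intersections of $K$ with lines shows that $g$ obeys the same
integral bound as $\abs{e(u)}^2$. Hence both are small away from $K$ in most balls
(Lemma \ref{lem_carleson}). In a limit of such balls, the complement of the crack splits into
\emph{fragments}, on each of which $u$ is asymptotically one rigid motion. Quasiminimality forces
at least two fragments near each point of the limit crack. Most segments between distinct
fragments meet the crack, and since $g$ tends to zero, no segment can change fragment twice. The
fragments are therefore two half-balls. This one argument gives both flatness and a big
projection (Proposition \ref{prop_flat}). As it applies in \emph{most} balls, and not merely in
some ball inside each ball, a Lipschitz graph can then be extracted by hand
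(Section \ref{section_bplg}).

Several ingredients have a history. Deriving flatness from a count of intersections with lines,
through the fact that a convex set with convex complement is a half-space, is the method of
F\"assler, Orponen and Rigot \cite[Section 8]{FOR} for sets which separate at all scales. It goes
back to Cheeger, Kleiner and Naor \cite{CKN} and Naor and Young \cite{NY}, and the count also
appears in \cite{Orponen}. Our observation is that the method applies to cracks, which need not
separate anything, once connected components are replaced by fragments. The density $g$ is a
variant of the mean inverse distance used by Davies for Hardy inequalities \cite{Davies}. We
integrate $e(u)$ along segments that avoid the crack as in \cite{Lab,LL}, and our competitor is a
simplified form of those in \cite{David,Lab}. Section \ref{section_bplg} is a local version of
the theorem of David and Semmes that big projections and the weak geometric lemma imply BPLG
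\cite[Theorem 1.14]{DSquant}. We follow their scheme, which comes from Jones \cite{Jones}, with
a random choice in place of the coding argument.

\section{Definitions}\label{section_definitions}

Throughout, $N \geq 2$ and $\Omega \subset \R^N$ is open. Balls $B(x,r)$ are open, and $\abs{E}$
is the Lebesgue measure of $E$. For $\theta \in \Sph$, we write $\pi_\theta$ for the orthogonal
projection onto $\theta^\perp$, and $\mathrm{d}\theta$ is the surface measure of the sphere. We
fix $M \geq 1$ and a linear map $\A$ on $N \times N$ matrices which vanishes on skew-symmetric
matrices and satisfies $\A \xi : \xi > 0$ for all symmetric $\xi \neq 0$. The letter $C$ stands
for constants which depend only on $N$, $M$, $\A$.

\medskip

\noindent{\bf Rigid motions.}
These are the affine maps $a \colon \R^N \to \R^N$ with skew-symmetric gradient. They form a
finite-dimensional space, on which we fix a norm $\norm{\cdot}$, and they satisfy
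\begin{equation}\label{eq_rigid}
    (a(p) - a(q)) \cdot (p-q) = 0 \quad \text{for all } p,q \in \R^N.
\end{equation}
By the Korn-Poincar\'e inequality, if $D$ is a ball of radius $r$ and $v \in W^{1,2}(D;\R^N)$,
then $\norm{v - a}_{L^2(D)} \leq C r \norm{e(v)}_{L^2(D)}$ for some rigid motion $a$.

\medskip

\noindent{\bf Competitors and quasiminimizers.}
We use the definitions of \cite{FLS,Lab}. In a \emph{pair} $(u,K)$, the set $K$ is relatively
closed in $\Omega$ and $u \in W^{1,2}_{\mathrm{loc}}(\Omega \setminus K;\R^N)$. Two points are
\emph{separated by $K$} if they lie in distinct components of $\Omega \setminus K$. Given a ball
$B$ with $\overline{B} \subset \Omega$, a pair $(v,F)$ is a \emph{topological competitor} of
$(u,K)$ in $B$ if $F \setminus B = K \setminus B$, if $v = u$ a.e.\ in
$\Omega \setminus (K \cup B)$, and if $F$ separates any two points of
$\Omega \setminus (K \cup B)$ that $K$ separates. A \emph{gauge} is a non-decreasing function
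$h \colon (0,\infty) \to [0,\infty]$ which is finite near $0$.

\begin{definition}
Let $(u,K)$ be a pair whose energy is finite on compact subsets of $\Omega$, and such that $K$
has positive $\HH$ measure in each ball centered on $K$. It is a \emph{Griffith topological
$M$-quasiminimizer} with gauge $h$ (for short, a quasiminimizer) if
\begin{multline}\label{eq_quasi}
    \int_{B \setminus K} \A e(u) : e(u) \dd x + M^{-1} \HH(K \cap B) \\
    \leq \int_{B \setminus F} \A e(v) : e(v) \dd x + M \HH(F \cap B) + h(r) r^{N-1}
\end{multline}
whenever $B$ is a ball of radius $r$ with $\overline{B} \subset \Omega$ and $(v,F)$ is a
topological competitor in $B$.
\end{definition}

The lower bound below is \cite[Theorem 2.3 (2)]{FLS}. The upper bound, recorded just before that
theorem, comes from replacing the crack inside a ball by the boundary sphere.

\begin{proposition}[Ahlfors-regularity]\label{prop_AR}
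There are $\varepsilon_0 > 0$ and $C_0 \geq 1$, depending only on $N$, $M$, $\A$, such that every
quasiminimizer satisfies
\begin{equation*}
    \HH(K \cap B(x,r)) \geq C_0^{-1} r^{N-1}, \qquad
    \int_{B(x,r) \setminus K} \abs{e(u)}^2 \dd z + \HH(K \cap B(x,r)) \leq C_0 r^{N-1}
\end{equation*}
whenever $x \in K$, $B(x,r) \subset \Omega$ and $h(r) \leq \varepsilon_0$.
\end{proposition}

We decrease $\varepsilon_0$ once and for all so that
\begin{equation}\label{eq_eps0}
    \varepsilon_0 < (M C_0)^{-1}.
\end{equation}
This will be the constant of Theorem \ref{thm_main}. We call $B(x,r)$ \emph{admissible} if
$x \in K$, $B(x,r) \subset \Omega$ and $h(r) \leq \varepsilon_0$. A ball centered on $K$ and
contained in an admissible ball is admissible.

\medskip

\noindent{\bf Flatness.}
For $x \in K$, we set
\begin{equation*}
    \beta(x,r) := r^{-1} \min_{\nu \in \Sph} \, \sup_{z \in K \cap B(x,r)} \abs{(z-x) \cdot \nu}.
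\end{equation*}

\medskip

\noindent{\bf Weighted energy.}
For $z \in \Omega \setminus K$ and $\theta \in \Sph$, let $L(z,\theta) \in (0,\infty]$ be the
length of the component of $(z + \R\theta) \cap (\Omega \setminus K)$ which contains $z$. The
function $L$ is lower semicontinuous, hence Borel. With the convention $1/\infty = 0$, we put
\begin{equation*}
    g(z) := \int_{\Sph} \frac{\mathrm{d}\theta}{L(z,\theta)}, \qquad d(z) := \dist(z,K),
\end{equation*}
and for an admissible ball $B(x,r)$,
\begin{equation*}
    \alpha(x,r) := r^{-N} \int_{B(x,r) \setminus K} \bigl(\abs{e(u)}^2 + g\bigr)(z) \, d(z) \dd z.
\end{equation*}
The rescaled pair $\bigl(s^{-1/2} u(x + s\,\cdot), s^{-1}(K - x)\bigr)$ is a quasiminimizer in
$s^{-1}(\Omega - x)$ with gauge $h(s\,\cdot)$. Admissibility, $\beta$ and $\alpha$ are invariant
under this operation.

\medskip

The first lemma says that $\alpha$ is small in most balls. We denote by
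$\Sc := \{2, 1, 1/2, 1/4, \ldots\}$ the set of dyadic scales.

\begin{lemma}[Carleson estimate]\label{lem_carleson}
If $(u,K)$ is a quasiminimizer and $B(0,10)$ is admissible, then
\begin{equation*}
    \int_{K \cap B(0,1)} \sum_{t \in \Sc} \alpha(x,2t) \dd \HH(x) \leq C.
\end{equation*}
\end{lemma}

\begin{proof}
Let $B = B(0,10)$ and fix $\theta \in \Sph$. For $y \in \theta^\perp$, let $m(y)$ be the number
of points of $K \cap B$ on the line $y + \R\theta$. The set
$(y + \R\theta) \cap B \setminus K$ consists of at most $m(y) + 1$ intervals. On each of them,
$L(\cdot,\theta)$ is at least the length of the interval, so the integral of $1/L(\cdot,\theta)$
is at most $1$. By Eilenberg's inequality \cite[Theorem 7.7]{Mattila}, which holds for arbitrary
sets, the upper integral of $m$ over $\theta^\perp$ is at most $C \HH(K \cap B)$. Hence
\begin{equation*}
    \int_{B \setminus K} \frac{\mathrm{d}z}{L(z,\theta)} \leq C \HH(K \cap B) + C \leq C.
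\end{equation*}
Integrating in $\theta$, we find that $f := \abs{e(u)}^2 + g$ satisfies
$\int_{B \setminus K} f \dd z \leq C$.

Let $z \in B \setminus K$ and $t \in \Sc$. The set $K \cap B(0,1) \cap B(z,2t)$ is empty if
$2t \leq d(z)$. When it is not empty, it lies in an admissible ball of radius $4t$, so its
measure is at most $C t^{N-1}$. By Fubini's theorem, the quantity to be estimated is at most
\begin{equation*}
    C \int_{B \setminus K} f(z) \, d(z) \sum_{t \in \Sc,\ 2t > d(z)} t^{-1} \dd z
    \leq C \int_{B \setminus K} f \dd z \leq C. \qedhere
\end{equation*}
\end{proof}

\section{Flatness and projections}

\begin{proposition}[Balls with small weighted energy]\label{prop_flat}
Let $c_0 := 2^{-N-3} \abs{B(0,1)}$. For each $\varepsilon > 0$ there is $\eta(\varepsilon) > 0$,
depending only on $N$, $M$, $\A$, $\varepsilon$, with the following property. If $(u,K)$ is a
quasiminimizer, $B(x,2t)$ is admissible and $\alpha(x,2t) \leq \eta(\varepsilon)$, then
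\begin{equation}\label{eq_goal}
    \beta(x,t) \leq \varepsilon \qquad \text{and} \qquad
    \sup_{\theta \in \Sph} \HH\bigl(\pi_\theta(K \cap B(x,t))\bigr) > c_0 t^{N-1}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that this fails for some $\varepsilon$. After rescaling, we have quasiminimizers
$(u_n,K_n)$ in open sets $\Omega_n$ such that $B := B(0,2)$ is admissible,
$\alpha_n(0,2) \to 0$, and (\ref{eq_goal}) is false for $x = 0$, $t = 1$. An index $n$ indicates
that a quantity refers to $(u_n,K_n)$. We pass to subsequences without relabeling.

\medskip

\noindent\emph{Step 1. The limit crack and the fragments.}
The functions $d_n$ are $1$-Lipschitz and vanish at $0$, so we may assume that they converge
uniformly on $B$ to a function $d_\infty$. Let
\begin{equation*}
    K_\infty := \{z \in B : d_\infty(z) = 0\}, \qquad U := B \setminus K_\infty.
\end{equation*}
Then $0 \in K_\infty$, and each compact subset of $U$ is disjoint from $K_n$ for large $n$. Each
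point of $K_\infty$ is a limit of points of $K_n$, so Proposition \ref{prop_AR} gives
\begin{equation}\label{eq_lower}
    \liminf_{n \to \infty} \HH(K_n \cap B(y,\rho)) \geq C_0^{-1} \rho^{N-1}
    \quad \text{if $y \in K_\infty$ and $B(y,\rho) \subset B$.}
\end{equation}
Since $\HH(K_n \cap B) \leq C$, a disjoint family of such balls of radius $\rho$ has at most
$C\rho^{1-N}$ members. A compact subset of $K_\infty$ can thus be covered by $C \rho^{1-N}$ balls
of radius $2\rho$ for all small $\rho$. Hence $\abs{K_\infty} = 0$, and $U$ is dense in $B$.

As $\alpha_n(0,2) \to 0$ and $d_\infty > 0$ on $U$, we have
\begin{equation}\label{eq_local}
    \int_T \bigl(\abs{e(u_n)}^2 + g_n\bigr) \dd z \to 0 \quad \text{for each compact } T \subset U.
\end{equation}
By the Cauchy-Schwarz inequality and Proposition \ref{prop_AR}, the integral of $\abs{e(u_n)}$
over $B \setminus (K_n \cup T)$ is at most $C \abs{B \setminus T}^{1/2}$, which is as small as we
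wish for a suitable $T$. Therefore
\begin{equation}\label{eq_L1}
    \int_{B \setminus K_n} \abs{e(u_n)} \dd z \to 0.
\end{equation}

Let $(U_i)$ be the components of $U$, and choose $z_i \in U_i$. On any ball compactly contained
in $U_i$, (\ref{eq_local}) and the Korn-Poincar\'e inequality give rigid motions whose $L^2$
distance to $u_n$ tends to $0$. For two overlapping balls, the difference of the two rigid
motions tends to $0$. Since $U_i$ is connected, there is a single sequence of rigid motions
$a_n^i$ such that $u_n - a_n^i \to 0$ in $L^2_{\mathrm{loc}}(U_i)$. Moreover, a compact subset of
$U_i$ lies in a compact connected subset of $U_i$ containing $z_i$, and thus, for large $n$, in
the component of $z_i$ in $\Omega_n \setminus K_n$. Define
\begin{equation*}
    \gamma_n(i,j) :=
    \begin{cases}
        \infty & \text{if $K_n$ separates $z_i$ and $z_j$ in $\Omega_n$,}\\
        \norm{a_n^i - a_n^j} & \text{otherwise.}
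    \end{cases}
\end{equation*}
By a diagonal argument, we may assume that $\gamma_n(i,j)$ has a limit in $[0,\infty]$ for all
$i,j$. The vanishing of this limit is an equivalence relation. We call \emph{fragment} the union
of the $U_i$ over an equivalence class, so that the fragments form a partition of $U$ into open
sets. For each fragment $V$, we select one of its indices $i$ and set $a_n^V := a_n^i$,
$z_V := z_i$. As a compact subset of $U$ meets only finitely many $U_i$, we have the following.
\begin{itemize}
    \item[(a)] If $T$ is a compact subset of a fragment $V$, then $u_n - a_n^V \to 0$ in
    $L^2(T)$ and, for large $n$, the set $T$ lies in the component of $z_V$ in
    $\Omega_n \setminus K_n$.
    \item[(b)] If $V \neq W$ are fragments, there is $c > 0$ such that, for large $n$, either
    $K_n$ separates $z_V$ and $z_W$, or $\norm{a_n^V - a_n^W} \geq c$.
\end{itemize}

\medskip

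\noindent\emph{Step 2. Every ball centered on $K_\infty$ meets at least two fragments.}
Otherwise, there are $y \in K_\infty$, a ball $B(y,r) \subset B$ and a fragment $V$ such that
$U \cap B(y,r) \subset V$. Since $\abs{K_\infty} = 0$, we can choose $\rho \in (0,r)$ so that
$D := B(y,\rho)$ satisfies $\HH(K_\infty \cap \partial D) = 0$. For $\delta > 0$, let
\begin{equation*}
    T := \overline{D} \cap \{d_\infty \geq \delta\}, \qquad
    Z := \partial D \cap \{d_\infty \leq 2\delta\}, \qquad
    \varphi := \min\bigl(1, (d_\infty/\delta - 1)_+\bigr).
\end{equation*}
The set $T$ is a compact subset of $V$. By (a), we may take $n$ so large that $T$ lies in one
component of $\Omega_n \setminus K_n$. We erase the crack in $D$ by setting
\begin{equation*}
    F_n := (K_n \setminus D) \cup Z, \qquad
    v_n :=
    \begin{cases}
        a_n^V + \varphi \, (u_n - a_n^V) & \text{in } D,\\
        u_n & \text{in } \Omega_n \setminus (D \cup F_n).
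    \end{cases}
\end{equation*}
This is a pair, because $\varphi = 0$ near $K_n \cap D$ and $\varphi = 1$ near
$\partial D \setminus Z$. Note that $F_n \cap \overline{D} = Z$.

It is a topological competitor in $B(y,\rho')$ for each $\rho' \in (\rho,r)$. Indeed, consider a
path in $\Omega_n \setminus F_n$ with endpoints outside $B(y,\rho')$. If it misses
$\overline{D}$, it misses $K_n$. If not, its first and last points in $\overline{D}$ belong to
$\partial D \setminus Z \subset T$, and we can replace the portion between them by a path in
$\Omega_n \setminus K_n$. In both cases, $K_n$ does not separate the endpoints.

We apply (\ref{eq_quasi}) in $B(y,\rho')$ and let $\rho'$ decrease to $\rho$. As $e(v_n) = 0$ in
$D \setminus T$, this gives
\begin{equation*}
    M^{-1} \HH(K_n \cap D)
    \leq C \int_T \bigl(\abs{e(u_n)}^2 + \delta^{-2} \abs{u_n - a_n^V}^2\bigr) \dd z
    + M \HH(Z) + \varepsilon_0 \rho^{N-1}.
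\end{equation*}
The integral tends to $0$ by (\ref{eq_local}) and (a), so (\ref{eq_lower}) yields
\begin{equation*}
    (M C_0)^{-1} \rho^{N-1} \leq M \HH(Z) + \varepsilon_0 \rho^{N-1}.
\end{equation*}
When $\delta \to 0$, we have $\HH(Z) \to \HH(K_\infty \cap \partial D) = 0$, and we contradict
(\ref{eq_eps0}).

\medskip

\noindent\emph{Step 3. Most segments between distinct fragments meet $K_n$.}
We claim that the open set
\begin{equation*}
    G_n := \{(p,q) \in U \times U :
    \text{$p,q$ lie in distinct fragments and } [p,q] \cap K_n = \emptyset\}
\end{equation*}
satisfies $\abs{G_n} \to 0$. The set of pairs of points in distinct fragments has finite measure,
and it is a countable union of products $D \times D'$, where $D \subset V$ and $D' \subset W$ are
closed balls in fragments $V \neq W$. So it is enough to prove that
$G_n' := G_n \cap (D \times D')$ satisfies $\abs{G_n'} \to 0$ for each such product.

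Suppose that $\abs{G_n'} \geq \sigma > 0$ along a subsequence. Some segment joins $D$ to $D'$
without meeting $K_n$, so (a) and (b) show that $b_n := a_n^V - a_n^W$ satisfies
$\norm{b_n} \geq c > 0$ for large $n$. We may assume that $b_n/\norm{b_n}$ converges to a rigid
motion $b \neq 0$.

Sobolev functions are absolutely continuous along almost all segments in their domain. Thus, for
a.e.\ $(p,q) \in G_n'$, with $\xi = p - q$,
\begin{equation*}
    \abs{(u_n(p) - u_n(q)) \cdot \xi}
    = \biggl\lvert \int_0^1 e(u_n)(q + s\xi) \, \xi \cdot \xi \dd s \biggr\rvert
    \leq 16 \int_0^1 \abs{e(u_n)(q + s\xi)} \dd s.
\end{equation*}
Integrate over $G_n'$, first in $q$ for fixed $\xi$ and $s$. The right-hand side contributes at
most $C \int_{B \setminus K_n} \abs{e(u_n)} \dd z$, which tends to $0$ by (\ref{eq_L1}). On the
left, (a) allows us to replace $u_n(p) - u_n(q)$ by $a_n^V(p) - a_n^W(q)$, and then by $b_n(p)$
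in view of (\ref{eq_rigid}). Dividing by $\norm{b_n} \geq c$, we obtain
\begin{equation*}
    \int_{G_n'} \abs{b(p) \cdot (p-q)} \dd p \dd q \to 0.
\end{equation*}
But $b(p) \cdot (p-q)$ is a nonzero polynomial in $(p,q)$, so its zero set is negligible. For
some $\tau > 0$, its modulus is therefore at least $\tau$ on $D \times D'$ outside a set of
measure at most $\sigma/2$. The integral is then at least $\tau\sigma/2$, a contradiction.

\medskip

\noindent\emph{Step 4. If $p,q,p' \in U$ and $q \in [p,p']$, then $q$ lies in the fragment of $p$
or in that of $p'$.}
Suppose not. Since fragments are open, there are a closed ball $D$ around $q$, a nonempty open
set $\Theta \subset \Sph$ and nonempty open intervals $I, I' \subset (0,\infty)$ such that the
points
\begin{equation*}
    z, \quad z + s\theta, \quad z - s'\theta
    \qquad (z \in D,\ \theta \in \Theta,\ s \in I,\ s' \in I')
\end{equation*}
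lie in the fragments of $q$, $p$, $p'$ respectively. Take $n$ so large that
$D \cap K_n = \emptyset$. If $(z,\theta) \in D \times \Theta$ and
$L_n(z,\theta) > 4 = \mathrm{diam}(B)$, then one of the two half-lines from $z$ in the directions
$\pm\theta$ misses $K_n \cap B$. So either $(z, z + s\theta) \in G_n$ for all $s \in I$, or
$(z, z - s'\theta) \in G_n$ for all $s' \in I'$. By integration in polar coordinates, the set of
these $(z,\theta)$ has measure at most a fixed multiple of $\abs{G_n}$, which tends to $0$. Hence
\begin{equation*}
    \liminf_{n \to \infty} \int_D g_n \dd z \geq \frac14 \abs{D} \, \HH(\Theta) > 0,
\end{equation*}
contrary to (\ref{eq_local}).

\medskip

\noindent\emph{Step 5. The set $K_\infty$ lies in a hyperplane.}
Let $U = O \cup O'$ be a partition into two nonempty unions of fragments. For $0 < s < 1$, the
open set $(1-s) O + s O \subset B$ misses $O'$ by Step 4, so it is contained in $\overline{O}$ by
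density of $U$. Thus $\overline{O}$ is convex, and so is $\overline{O'}$. These convex sets have
disjoint interiors, because $O$ and $O'$ are open and disjoint, so a hyperplane separates them.
In other words, $O = U \cap H$ and $O' = U \setminus \overline{H}$ for an open half-space $H$
whose boundary meets $B$.

If there were three fragments or more, we could split $U$ into three nonempty unions of fragments
$U \cap H_k$, and we would have
$\mathbf{1}_{H_1} + \mathbf{1}_{H_2} + \mathbf{1}_{H_3} = 1$ a.e.\ in $B$. The jump of the first
term across $B \cap \partial H_1$ must be cancelled by another term, so that, say,
$\partial H_2 = \partial H_1$. Then $H_1$ and $H_2$ are opposite half-spaces and $U \cap H_3$ is
empty, which is absurd. On the other hand, Step 2 at the origin provides two fragments. There are
thus exactly two, and they are the parts of $U$ on each side of a hyperplane $P$. By Step 2
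again, $K_\infty \subset P$. In particular, $0 \in P$.

\medskip

\noindent\emph{Step 6. Conclusion.}
Let $B_1 := B(0,1)$. The set $\{z \in \overline{B_1} : \dist(z,P) \geq \varepsilon\}$ is a compact
subset of $U$, so $\beta_n(0,1) \leq \varepsilon$ for large $n$.

Next, let $Q_n$ be the set of $(p,q) \in B_1 \times B_1$ such that $[p,q]$ meets $K_n$. Half of
the pairs in $B_1 \times B_1$ have their points on opposite sides of $P$, so Step 3 gives
$\liminf_n \abs{Q_n} \geq \abs{B_1}^2/2$. If $(p, p + s\theta) \in Q_n$, then
$\pi_\theta(p) \in \pi_\theta(K_n \cap B_1)$. Using polar coordinates, we deduce that
\begin{equation*}
    \abs{Q_n}
    \leq \int_{\Sph} \int_0^2 2 \, \HH\bigl(\pi_\theta(K_n \cap B_1)\bigr) s^{N-1} \dd s \dd\theta
    \leq 2^{N+1} \abs{B_1} \sup_\theta \HH\bigl(\pi_\theta(K_n \cap B_1)\bigr).
\end{equation*}
The lower limit of the supremum is therefore at least $2c_0$. So (\ref{eq_goal}) holds for large
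$n$, against our assumption.
\end{proof}

\section{Big pieces of Lipschitz graphs}\label{section_bplg}

From now on, we only use Ahlfors-regularity, Lemma \ref{lem_carleson} and
Proposition \ref{prop_flat}.

\begin{proposition}[A graph in each ball]\label{prop_graph}
If $(u,K)$ is a quasiminimizer and $B(x_0,r)$ is admissible, there is a $C$-Lipschitz graph
$\Gamma$ such that $\HH(K \cap \Gamma \cap B(x_0,r)) \geq C^{-1} r^{N-1}$.
\end{proposition}

\begin{proof}
We may assume that $B(x_0,r) = B(0,10)$. Let $X := K \cap B(0,1)$. For $x \in X$ and
$\varepsilon > 0$, let $m_\varepsilon(x)$ be the number of $t \in \Sc$ such that
$\alpha(x,2t) > \eta(\varepsilon)$. By Lemma \ref{lem_carleson},
\begin{equation}\label{eq_count}
    \int_X m_\varepsilon \dd \HH \leq C \eta(\varepsilon)^{-1}.
\end{equation}

\medskip

\noindent\emph{Step 1. Choice of a direction.}
Since $\HH(K \cap B(0,1/2)) \geq C^{-1}$, the case $\varepsilon = 1$ of (\ref{eq_count}) gives a
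point $x \in K \cap B(0,1/2)$ with $m_1(x) \leq C$. Hence $\alpha(x,2t) \leq \eta(1)$ for some
$t \in [C^{-1},1/2]$. As $K \cap B(x,t) \subset X$, Proposition \ref{prop_flat} provides
$\theta \in \Sph$ such that $\pi := \pi_\theta$ satisfies
\begin{equation}\label{eq_bigproj}
    \HH(\pi(X)) \geq 3c_1,
\end{equation}
where $c_1 > 0$ depends only on $N$, $M$, $\A$.

Let $\varepsilon \in (0,1/16)$, to be chosen below. We say that $t \in \Sc$ is a \emph{vertical
scale} of $x \in X$ if there is $y \in X$ such that
\begin{equation}\label{eq_vertical}
    t/2 \leq \abs{x-y} < t \qquad \text{and} \qquad \abs{\pi(x-y)} < \varepsilon t.
\end{equation}
In this case $t$ is a vertical scale of $y$ as well, and
\begin{equation}\label{eq_height}
    t/4 \leq \abs{(x-y) \cdot \theta} < t.
\end{equation}
The points with a given vertical scale form a $\sigma$-compact set, so the sets defined below are
Borel.

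\medskip

\noindent\emph{Step 2. Many points have few vertical scales.}
Let $X_1$ be the set of $x \in X$ which have a vertical scale $t = t_x$ with
$\alpha(x,2t) \leq \eta(\varepsilon)$. For such $x$ and $t$, Proposition \ref{prop_flat} gives a
unit vector $\nu$ such that $\abs{(z-x) \cdot \nu} \leq \varepsilon t$ for all
$z \in K \cap B(x,t)$. We use the identity
\begin{equation*}
    (z-x) \cdot \nu = \pi(z-x) \cdot \pi(\nu) + \bigl((z-x) \cdot \theta\bigr) (\theta \cdot \nu)
\end{equation*}
twice. When $z$ is the point $y$ of (\ref{eq_vertical}), it shows with (\ref{eq_height}) that
$\abs{\theta \cdot \nu} \leq 8\varepsilon$, and in particular $\abs{\pi(\nu)} \geq 1/2$. For any
$z \in K \cap B(x,t)$, it then shows that $\abs{\pi(z-x) \cdot \pi(\nu)} \leq 9 \varepsilon t$.
So $\pi(K \cap B(x,t))$ lies in the intersection of a ball of radius $t$ and a slab of width
$36 \varepsilon t$ in $\theta^\perp$, and its measure is at most $C \varepsilon t^{N-1}$.

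By the $5r$-covering lemma, $X_1$ is covered by countably many balls $B(x_i,t_i)$, with
$x_i \in X_1$ and $t_i = t_{x_i}$, such that the balls $B(x_i,t_i/5)$ are disjoint.
Ahlfors-regularity gives
\begin{equation*}
    \HH(\pi(X_1)) \leq C \varepsilon \sum_i t_i^{N-1}
    \leq C \varepsilon \HH(K \cap B(0,2)) \leq C \varepsilon,
\end{equation*}
with $C$ independent of $\varepsilon$. We now fix $\varepsilon$, depending only on $N$, $M$,
$\A$, so that this is at most $c_1$. Since $\pi$ is $1$-Lipschitz, (\ref{eq_bigproj}) implies
$\HH(X \setminus X_1) \geq 2c_1$. By (\ref{eq_count}) and Chebyshev's inequality, there is an
integer $m$, depending only on $N$, $M$, $\A$, such that
\begin{equation*}
    X_2 := \{x \in X \setminus X_1 : m_\varepsilon(x) \leq m\}
\end{equation*}
satisfies $\HH(X_2) \geq c_1$. Each point of $X_2$ has at most $m$ vertical scales.

\medskip

\noindent\emph{Step 3. Removal of the vertical pairs.}
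Define the \emph{color} of $x$ at scale $t$ as the integer
$\lfloor 4 (x \cdot \theta)/t \rfloor$ modulo $5$. By (\ref{eq_height}), two points which satisfy
(\ref{eq_vertical}) have different colors at scale $t$. For each $t \in \Sc$, choose one of the
five colors uniformly at random, independently of the other scales. Let $X_3$ be the set of
$x \in X_2$ which have the chosen color at each of their vertical scales. A given point of $X_2$
belongs to $X_3$ with probability at least $5^{-m}$. By Fubini's theorem, there is a choice of
colors for which $\HH(X_3) \geq 5^{-m} c_1$.

Let $x \neq y$ be points of $X_3$, and let $t \in \Sc$ be such that $t/2 \leq \abs{x-y} < t$. If
(\ref{eq_vertical}) held, $t$ would be a vertical scale of both points, and both would have the
chosen color at that scale. This is impossible, so
\begin{equation*}
    \abs{\pi(x) - \pi(y)} \geq \varepsilon t \geq \varepsilon \abs{x-y}.
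\end{equation*}
Thus $X_3$ is the graph of an $\varepsilon^{-1}$-Lipschitz function on $\pi(X_3)$. We extend this
function to $\theta^\perp$ with the same Lipschitz constant and take its graph for $\Gamma$.
\end{proof}

It remains to complete $K \cap B(x,r)$ into a set with BPLG at all scales. As in \cite{Lab}, we
add a sphere and a hyperplane.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $P$ be a hyperplane through $x$, and set
\begin{equation*}
    \Sigma := \partial B(x,r) \cup P, \qquad E := \bigl(K \cap B(x,r)\bigr) \cup \Sigma.
\end{equation*}
The set $E$ is closed. We check (\ref{eq_bplg}) for $y \in E$ and $\rho > 0$, using that
$B(x,2r)$ is admissible.

For the upper bound, it is clear that $\HH(\Sigma \cap B(y,\rho)) \leq C\rho^{N-1}$. If the set
$K \cap B(x,r) \cap B(y,\rho)$ contains a point $z$, then it lies in an admissible ball of radius
at most $2\rho$, namely $B(z,2\rho)$ if $2\rho < r$ and $B(x,r)$ otherwise. So its measure is at
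most $C\rho^{N-1}$ too.

For the lower bound, suppose first that $B(y,\rho/2)$ contains a point $z \in \Sigma$. Then
$\Sigma \cap B(z,\rho/2)$, which is a subset of $E \cap B(y,\rho)$, contains a piece of a
$1$-Lipschitz graph of measure at least $C^{-1}\rho^{N-1}$. One can take a disk of $P$ of radius
$\rho/4$ if $z \in P$ or $\rho \geq 4r$, and the cap $\partial B(x,r) \cap B(z,\rho/8)$ otherwise.
If instead $B(y,\rho/2)$ misses $\Sigma$, then $y \in K$ and $B(y,\rho/2) \subset B(x,r)$. This
ball is admissible, and Proposition \ref{prop_graph} provides the graph.

Hence $E$ is Ahlfors-regular with BPLG, and therefore uniformly rectifiable, with a constant that
depends only on $N$, $M$, $\A$.
\end{proof}

\end{document}
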